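\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathsf{E}}

\begin{document}

\title{\bf A short proof of the Schoen--Shkredov bounds\\ for convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A set $A=\{a_1<\dots<a_n\}$ of real numbers is \emph{convex} if its gaps
$a_{i+1}-a_i$ strictly increase with $i$. Erd\H{o}s asked how many sums and
differences such a set must have, and Hegyv\'ari \cite{h} gave the first
superlinear bound. The estimate $|A\pm A|\gg |A|^{3/2}$ is due to Elekes,
Nathanson and Ruzsa \cite{enr}, Konyagin \cite{k} and Garaev \cite{g}. Schoen
and Shkredov \cite{ss} passed the exponent $3/2$. We give a short proof of
their theorem that uses only counting and H\"older's inequality.

\begin{theorem}\label{thm:main}
Every convex set $A$ with $|A|\ge2$ satisfies
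$$
|A-A|\gg |A|^{8/5}\log^{-2/5}|A|\,,\qquad
|A+A|\gg |A|^{14/9}\log^{-4/9}|A|\,,
$$
and
$$
|A+A|^3|A-A|^2\log^2|A|\gg |A|^8\,.
$$
\end{theorem}

The second inequality appears in \cite{ss} with the weaker factor
$\log^{-2/3}|A|$, and Li \cite{li} obtained it with $\log^{-2/9}|A|$. Longer
arguments have since raised the powers of $|A|$, see \cite{sh,rs,b,c}.
Cushman, Demeter and Wu \cite{cdw} reach $5/3-\varepsilon$ for differences and
$8/5-\varepsilon$ for sums with the help of harmonic analysis.

The simplest earlier route to Theorem~\ref{thm:main} that we know combines
\cite[Section 3]{bhr} with \cite{li}; for the first inequality see also
\cite[Section 5]{rsss}. It starts by bounding, for each $\tau$, the number of
elements of $A-B$ with at least $\tau$ representations. This bound comes from
the Szemer\'edi--Trotter theorem in \cite{ss}, and from Garaev's ``lucky
pairs'' argument in the work of Bradshaw, Hanson and Rudnev \cite{bhr}. Dyadic
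summations with suitably chosen cut-offs turn it into energy estimates. These
are then linked through a moment of order $3/2$.

Our proof never separates popular elements from unpopular ones, so it needs no
tail bound, dyadic decomposition or cut-off. We give each pair in $A\times B$
one weight, which measures the distance to the next pair with the same
difference. Sorting the weights bounds the second and third energies at once.
A single inequality, applied to two test functions, then gives all three
assertions.

The simplification lies in this execution. The plan of comparing the third
energy of $A$ with the energy between $A$ and $A\pm A$ is that of Schoen and
Shkredov. Counting consecutive representations by their index gaps is Garaev's
idea \cite{g}, in the two-set form of \cite{bhr}. Lemma~\ref{lem:holder} is a
dual form of an inequality of Li \cite[Lemmas 2.4 and 2.5]{li}, and we prove
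it with the map on triples used by Rudnev and Stevens \cite{rs}. The weighting
in the proof of Lemma~\ref{lem:energy} is the step that we have not seen
elsewhere.

\section{Preparations}

All sets are finite nonempty sets of reals, logarithms are natural, and implied
constants are absolute. Let $\delta_{A,B}(x)$ count the pairs
$(a,b)\in A\times B$ with $a-b=x$, and put
$$
\E(A,B)=\sum_x\delta_{A,B}(x)^2\,,\qquad
\E_3(A,B)=\sum_x\delta_{A,B}(x)^3\,.
$$
When $B=A$ we write $\delta$, $\E(A)$ and $\E_3(A)$. The estimates in the first
lemma are known up to the constants \cite{ss,li,bhr}. It is the only place
where convexity is used.

\begin{lemma}\label{lem:energy}
Let $A$ be a convex set of size $n$ and let $B$ be any set of size $m$. Then
$$
\E(A,B)\le 6nm^{3/2}\,,\qquad \E_3(A,B)\le 9nm^2\big(1+\log(nm)\big)\,.
$$
\end{lemma}

\begin{proof}
Write $B=\{b_1<\dots<b_m\}$. For each $x\in A-B$, the pairs $(i,j)$ with
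$a_i-b_j=x$ form a chain that strictly increases in both coordinates. If
$(i,j)$ is immediately followed in its chain by $(i+h,j+k)$, give it the weight
$$
w=\max\{h/n,\,k/m\}\,.
$$
Give the last pair of each chain the weight $w=1$.

Along one chain the numbers $h$ add up to less than $n$ and the numbers $k$ to
less than $m$, so the weights add up to at most $3$. Hence, for $p=1,2$,
H\"older's inequality gives
\begin{equation}\label{eq:chain}
\delta_{A,B}(x)^{p+1}\le\Big(\sum w\Big)^{p}\sum w^{-p}\le 3^p\sum w^{-p}\,,
\end{equation}
where the sums run over the chain of $x$.

Next, for every $t>0$, at most $nm^2t^2$ pairs have weight at most $t$. This is
clear for $t\ge1$, since there are only $nm$ pairs. For $t<1$, such a pair
$(i,j)$ has a successor, and so
$$
a_{i+h}-a_i=b_{j+k}-b_j\qquad\text{with}\quad 1\le h\le tn\,,\quad 1\le k\le tm\,.
$$
By convexity the left side strictly increases with $i$ when $h$ is fixed. Thus
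$j,h,k$ determine $i$, and they can be chosen in at most $m\cdot tn\cdot tm$
ways.

List the weights of all pairs as $w_1\le\dots\le w_{nm}$. Taking $t=w_\nu$
gives $\nu\le nm^2w_\nu^2$. Summing \eqref{eq:chain} over $x$, we obtain
$$
\sum_x\delta_{A,B}(x)^{p+1}\le 3^p\sum_{\nu=1}^{nm}w_\nu^{-p}
\le 3^p\sum_{\nu=1}^{nm}\Big(\frac{nm^2}{\nu}\Big)^{p/2}.
$$
Both estimates follow, because $\sum_{\nu\le N}\nu^{-1/2}\le2\sqrt N$ and
$\sum_{\nu\le N}\nu^{-1}\le1+\log N$.
\end{proof}

In the second lemma $A$ is arbitrary. Sums over $s$ run over $A-A$.

\begin{lemma}\label{lem:holder}
Let $B=A\pm A$, with either sign, and let $\varphi:A-A\to[0,\infty)$. Then
$$
|A|^2\Big(\sum_s\delta(s)\varphi(s)\Big)^3\le
\E_3(A)\,\E(A,B)\sum_s\varphi(s)^3\,.
$$
\end{lemma}

\begin{proof}
Send $(a,b,c)\in A^3$ to $(u,v)=(a\pm c,\,b\pm c)\in B^2$, and let $\rho(u,v)$
be the number of preimages of $(u,v)$. All sums over $u,v$ below run over the
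image of this map. Since $u-v=a-b$, we have $\delta(u-v)\ge1$ on the image, and
every function $g$ on $A-A$ satisfies
\begin{equation}\label{eq:push}
\sum_{u,v}\rho(u,v)\,g(u-v)=|A|\sum_s\delta(s)g(s)\,.
\end{equation}
Two triples have the same image exactly when $a-a'=b-b'=\pm(c'-c)$. Also,
$\E(A,B)$ counts the solutions of $a-b=u-v$ with $a,b\in A$ and $u,v\in B$.
Therefore
$$
\sum_{u,v}\rho(u,v)^2=\E_3(A)\,,\qquad \sum_{u,v}\delta(u-v)\le\E(A,B)\,.
$$
By H\"older's inequality, with $\delta$ and $\varphi$ evaluated at $u-v$,
$$
\Big(\sum_{u,v}\rho\varphi\Big)^3\le
\Big(\sum_{u,v}\rho^2\Big)\Big(\sum_{u,v}\delta\Big)
\Big(\sum_{u,v}\frac{\rho\varphi^3}{\delta}\Big)\,.
$$
Apply \eqref{eq:push} with $g=\varphi$ on the left and with
$g=\varphi^3/\delta$ on the right, and divide by $|A|$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

Let $n=|A|\ge2$ and $L=1+2\log n$, so that $L\ll\log n$.
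Lemma~\ref{lem:energy} gives $\E_3(A)\le9Ln^3$ and
$\E(A,A\pm A)\le6n|A\pm A|^{3/2}$. Lemma~\ref{lem:holder} therefore becomes
\begin{equation}\label{eq:main}
\Big(\sum_s\delta(s)\varphi(s)\Big)^3\le
54Ln^2\,|A\pm A|^{3/2}\sum_s\varphi(s)^3\,.
\end{equation}

First take $\varphi=1$. As $\sum_s\delta(s)=n^2$, we get
$$
n^4\le54L\,|A\pm A|^{3/2}\,|A-A|\,.
$$
With the minus sign this reads $|A-A|\ge(54L)^{-2/5}n^{8/5}$, which is the
first inequality of the theorem. With the plus sign, its square is the third.

Now take $\varphi=\delta$ and the plus sign. The energy $\E(A)$ also counts the
solutions of $a+b=a'+b'$ in $A$, so $\E(A)\ge n^4/|A+A|$ by the Cauchy--Schwarz
inequality. Thus \eqref{eq:main} yields
$$
\frac{n^{12}}{|A+A|^3}\le\E(A)^3\le54Ln^2|A+A|^{3/2}\,\E_3(A)
\le486L^2n^5|A+A|^{3/2}\,.
$$
Hence $|A+A|\ge(486L^2)^{-2/9}n^{14/9}$, which is the second inequality. \qed

\end{document}
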